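\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\MoM}{\operatorname{MoM}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Moments of moments without the twisted fourth moment]{Moments of moments of the Riemann zeta function without the twisted fourth moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curran found the order of magnitude of the mean of $|\zeta(\frac12+it+ih_1)\zeta(\frac12+it+ih_2)|^{2\beta}$ for $0\le\beta\le1$, with lower bounds for every $\beta\ge 0$. He deduced that the second moment of moments of zeta has a phase transition at $\beta=1/\sqrt2$. His argument rests on an extension of the twisted fourth moment formula to unbounded shifts. We give a short unconditional proof of these results in which no off-diagonal term is evaluated. The upper and lower bounds both come from one estimate for Dirichlet polynomials of length $O(T)$.
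\end{abstract}

\maketitle

\section{Introduction}

The $2\beta$-th moment of $\zeta(\frac12+it)$ on $[T,2T]$ is expected to have order $(\log T)^{\beta^2}$. Heath-Brown \cite{HB} proved the lower bound for rational $\beta$ and the upper bound for $\beta=1/n$. Heap and Soundararajan \cite{HS} obtained the lower bound for all $\beta\ge0$. The upper bound is a theorem of Heap, Radziwi\l\l{} and Soundararajan \cite{HRS} for $\beta\le2$, and of Harper \cite{Harper} for all $\beta$ under the Riemann hypothesis.

The study of extreme values in short intervals led Fyodorov and Keating \cite{FK} to the \emph{moments of moments}. We consider the second of these,
\[
\MoM_T(2,\beta)=\frac1T\int_T^{2T}\bigg(\int_{|h|\le(\log T)^\theta}|\zeta(\tfrac12+it+ih)|^{2\beta}\,dh\bigg)^2dt,\qquad\theta>-1 .
\]
It is the integral over $|h_1|,|h_2|\le(\log T)^\theta$ of the shifted moment
\[
M_\beta(h_1,h_2)=\frac1T\int_T^{2T}|\zeta(\tfrac12+it+ih_1)\zeta(\tfrac12+it+ih_2)|^{2\beta}\,dt .
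\]
Such moments were estimated under the Riemann hypothesis by Chandee \cite{Chandee}, by Ng, Shen and Wong \cite{NSW}, and by Curran \cite{CurranCorr,CurranLower}. Our purpose is to give a simpler proof of the following three unconditional theorems of Curran \cite{Curran}. We write $L=\log T$. In the first two theorems $T$ is large in terms of $\theta$.

\begin{theorem}\label{thm:upper}
Let $0\le\beta\le1$. For $-1<\theta\le0$,
\[
\MoM_T(2,\beta)\ll
\begin{cases}
(1-2\beta^2)^{-1}L^{2\beta^2(1-\theta)+2\theta}, & \beta<1/\sqrt2,\\
(1+\theta)L^{1+\theta}\log L, & \beta=1/\sqrt2,\\
(2\beta^2-1)^{-1}L^{4\beta^2+\theta-1}, & \beta>1/\sqrt2.
\end{cases}
\]
For $\theta>0$,
\[
\MoM_T(2,\beta)\ll L^{2\beta^2+2\theta}+
\begin{cases}
(1-2\beta^2)^{-1}L^{2\beta^2+\theta}, & \beta<1/\sqrt2,\\
L^{1+\theta}\log L, & \beta=1/\sqrt2,\\
(2\beta^2-1)^{-1}L^{4\beta^2+\theta-1}, & \beta>1/\sqrt2.
\end{cases}
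\]
The implied constants are absolute.
\end{theorem}

\begin{rmk}
When $\theta>0$ and $2\beta^2\ge1+\theta$, the second term absorbs the first. For $1<2\beta^2<1+\theta$, the preprint \cite{Curran} prints the second term as $(1-2\beta^2)^{-1}L^{2\beta^2+\theta}$, which is negative. We have stated the term that the argument there produces.
\end{rmk}

\begin{theorem}\label{thm:lower}
Let $\beta\ge0$. Then
\[
\MoM_T(2,\beta)\gg_\beta L^{4\beta^2+\theta-1}+
\begin{cases}
L^{2\beta^2(1-\theta)+2\theta}, & -1<\theta\le0,\\
L^{2\beta^2+2\theta}, & \theta>0.
\end{cases}
\]
Moreover $\MoM_T(2,1/\sqrt2)\gg(1+\theta)L^{1+\theta}\log L$ for $-1<\theta\le0$.
\end{theorem}

Both follow by integrating the main theorem. We state it for a range of shifts that contains Curran's range $|h_1|,|h_2|\le L^\theta$ once $T$ is large in terms of $\theta$.

\begin{theorem}\label{thm:main}
Let $T\ge3$ and $|h_1|,|h_2|\le\exp(L^{1/4})$. For $0\le\beta\le1$ we have, with an absolute constant,
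\[
M_\beta(h_1,h_2)\ll L^{2\beta^2}|\zeta(1+1/L+i(h_1-h_2))|^{2\beta^2}.
\]
For every $\beta\ge0$ we have
\[
M_\beta(h_1,h_2)\gg_\beta L^{2\beta^2}|\zeta(1+1/L+i(h_1-h_2))|^{2\beta^2}.
\]
\end{theorem}

In \cite{Curran} both the upper bound and the lower bound for $\beta<1$ require the twisted fourth moment formula of Hughes and Young \cite{HY}, reworked for large shifts. They therefore depend on a power saving in the quadratic divisor problem. The case $h_1=h_2$ of the upper bound is the theorem of \cite{HRS}. To our knowledge, the proofs of even this case \cite{HRS,AB}, and Hagen's recent extension to products of $L$-functions \cite{Hagen}, all use the twisted fourth moment.

We show that the mean value theorem for Dirichlet polynomials is enough. The obstacle is that two approximate functional equations multiply to a polynomial of length about $T$, which leaves no room for a twist. However, a pigeonhole argument bounds the product of the two zeta values by a product of two smooth sums. For some $j$, both sums are confined to $\log n=L/2+O(j^3e^{-j}L)$, and their product leaves room for a twist by the primes up to $\exp(e^{-j}L)$. The larger primes are handled by H\"older's inequality. Since the sums are so localized, these primes contribute only about $e^{(2\beta-1)j}$, whereas they contribute $\gg e^{3\beta^2j/2}$ to the bound we want. The sum over $j$ converges because
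\begin{equation}\label{eq:margin}
2\beta-1-\tfrac32\beta^2\le-\tfrac13 .
\end{equation}

Several ingredients are borrowed. Our twists are a variant of the truncated exponentials of \cite{Harper,RS,HRS}. Combining H\"older's inequality on the large primes with Euler products on the small ones is familiar from work of Harper \cite{HarperRMF} and Gerspach \cite{Gerspach} on random multiplicative functions. The pairing of the two sums is modelled on Bony's paraproduct \cite{Bony}. For the lower bound we use the convexity argument of \cite{HB} and the twisted first moment of \cite{HS}. These two methods were previously combined, for unshifted moments, by Gun, Kumar and Thakur \cite{GKT}, who thereby avoid twisted moment formulae, and by Hagen \cite{Hagen}, who credits an idea of Radziwi\l\l.

Section \ref{sec:twisted} contains the mean value estimate, Proposition \ref{prop:key}. The upper bounds are deduced in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. We quote only classical results: Mertens' estimates, the mean value theorem, the approximate functional equation, Gabriel's convexity theorem, and the bounds
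\begin{align}
\frac{\zeta'}{\zeta}(\sigma+iu)+\frac1{\sigma-1+iu}&\ll\log(2+|u|)&&(1<\sigma\le2),\label{eq:logder}\\
\frac1U\int_1^U|\zeta(\sigma+iu)|^2\,du&\ll\min\Big(\log U,\frac1{\sigma-1/2}\Big)&&(\tfrac12\le\sigma\le2,\ U\ge2).\label{eq:second}
\end{align}
For these two see \cite[Theorem 6.7]{MV} and \cite[Theorem 7.2(A)]{Titchmarsh}.

The following notation is fixed throughout. Put $\av f=\frac1T\int_T^{2T}f(t)\,dt$, and for integers $j\ge0$ put
\[
\ell_j=e^{-j}L,\qquad T_j=\exp(\ell_j),\qquad\cB_j=\{p:T_{j+1}<p\le T_j\}.
\]
Thus $T_j$ decreases from $T_0=T$, and $\sum_{p\in\cB_j}1/p\ll1$. Let
\[
\lambda_p=p^{-ih_1}+p^{-ih_2},\qquad V_j=\exp\Big(\sum_{p\le T_j}\frac{|\lambda_p|^2}p\Big),\qquad V=V_0 .
\]
Let $J_0\ge10$ be a sufficiently large constant integer and let $J_1=\lfloor\log L\rfloor-J_0$, so that $e^{J_0}\le\ell_{J_1}<e^{J_0+1}$. In Sections \ref{sec:twisted} and \ref{sec:upper}, $J_0$ and the implied constants depend only on an upper bound for $\beta$. In Section \ref{sec:lower} they depend on $\beta$. We may assume that $T$ is large in terms of these constants, because both sides in Theorem \ref{thm:main} are positive continuous functions of $(T,h_1,h_2,\beta)$.

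Finally, fix a smooth even probability density $\phi$ supported in $[-1,1]$, and let $\Phi(x)=\int_x^\infty\phi$. Then $\Phi(x)=1$ for $x\le-1$ and $\Phi(x)=0$ for $x\ge1$.

\section{Twisted moments of smooth sums}\label{sec:twisted}

\subsection{Sums over primes}
The primes above $T_j$ will enter through the even function
\[
K_j(u)=\exp\Big(\sum_{T_j<p\le T}\frac{\cos(u\log p)}p\Big).
\]

\begin{lemma}\label{lem:primes}
We have $V\asymp L^2|\zeta(1+1/L+i(h_1-h_2))|^2$. For $1\le j\le\log L$ and all real $w$,
\begin{gather}
e^{-4j}V\ll V_j\ll e^{-3j/2}V,\label{eq:V}\\
K_j(w)\ll e^j,\qquad\int_\R K_j(w+u/\ell_j)\frac{du}{1+u^2}\ll j.\label{eq:K}
\end{gather}
\end{lemma}

\begin{proof}
For $\ell\ge1$, Mertens' estimates give $\sum_{p\le e^\ell}(1-p^{-1/\ell})/p+\sum_{p>e^\ell}p^{-1-1/\ell}\ll1$. The Euler product then yields the standard formula
\[
\sum_{p\le e^\ell}\frac{\cos(u\log p)}p=\log|\zeta(1+1/\ell+iu)|+O(1).
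\]
This evaluates $V$, since $|\lambda_p|^2=2+2\cos((h_1-h_2)\log p)$. Integrating \eqref{eq:logder} over $1+1/L\le\sigma\le1+1/\ell_j$, we also find that
\begin{equation}\label{eq:Ksize}
K_j(u)\asymp\frac{1+\ell_j|u|}{e^{-j}+\ell_j|u|}\qquad\text{whenever }\log(2+|u|)\ll\ell_j .
\end{equation}

By Mertens, $K_j\ll e^j$ and $V/V_j\asymp e^{2j}K_j(h_1-h_2)^2\ll e^{4j}$. If $j\le\frac34\log L$, then $\ell_j\ge L^{1/4}$, so \eqref{eq:Ksize} gives $V/V_j\gg e^{2j}$. For larger $j$, monotonicity gives $V/V_j\gg L^{3/2}\ge e^{3j/2}$. This proves \eqref{eq:V}.

Expanding the exponential writes $K_j(u)$ as an absolutely convergent sum $\sum_\xi c_\xi e^{i\xi u}$ with $c_\xi\ge0$. The function $\Delta(u)=\max(1-|u|,0)$ has nonnegative Fourier transform. Hence, as in the usual majorant principle,
\[
\int_\R K_j(w+u/\ell_j)\Delta(u)\,du\le\int_\R K_j(u/\ell_j)\Delta(u)\,du\ll\int_{-1}^1\frac{du}{e^{-j}+|u|}\ll j
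\]
for every $w$. Since $(1+u^2)^{-1}\ll\sum_{n\in\mathbb Z}(1+n^2)^{-1}\Delta(u-n)$, we obtain \eqref{eq:K}.
\end{proof}

Theorem \ref{thm:main} thus compares $M_\beta(h_1,h_2)$ with $V^{\beta^2}$. Note that $V\gg L^{3/2}$ by \eqref{eq:V}.

\subsection{Random Euler products}
Let $X(p)$ be independent and uniformly distributed on the unit circle, and extend $X$ completely multiplicatively. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable. A function of $X$ is also regarded as a function of $t$, by setting $X(p)=p^{-it}$. For a polynomial $G=\sum_{n\le N}c(n)X(n)$, said to have length $N$, and an interval $I$, the mean value theorem \cite[Theorem 9.1]{IK} states that
\begin{equation}\label{eq:MV}
\frac1{|I|}\int_I|G|^2\,dt=\Big(1+O\Big(\frac N{|I|}\Big)\Big)\E|G|^2 .
\end{equation}

Consider a finite product $g=\prod_{j\ge0}g_j$, where $g_j$ depends only on the $X(p)$ with $p\in\cB_j$. We say that $g$ has \emph{type} $(b_p,c_p)$ if $\|g_j-f_j\|_q\ll_q(1+j)^{-2}$ for all $1\le q<\infty$, where
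\[
f_j=\prod_{p\in\cB_j}\exp\bigg(\frac{b_pX(p)+c_p\overline{X(p)}}{\sqrt p}+\rho_p(X(p))\bigg)
\]
with $b_p,c_p\ll1$, $\rho_p\ll1/p$ and $\E\rho_p(X(p))=0$. For example, when $\Re s\ge0$, the product
\[
Z(s)=\prod_{p\le T}\big(1-X(p)p^{-1/2-s}\big)^{-1}
\]
has type $(p^{-s},0)$, and its conjugate has type $(0,p^{-\bar s})$.

\begin{lemma}\label{lem:type}
Types add when a bounded number of such products are multiplied. If $g$ has type $(b_p,c_p)$, then
\begin{equation}\label{eq:block}
\E g_j=\exp\Big(\sum_{p\in\cB_j}\frac{b_pc_p}p\Big)\bigg(1+O\Big(\frac1{(1+j)^2}+\sum_{p\in\cB_j}p^{-3/2}\Big)\bigg).
\end{equation}
In particular, $\E g\ll\exp\big(\Re\sum_{p\le T}b_pc_p/p\big)$.
\end{lemma}

\begin{proof}
By Taylor expansion, the factor of $f_j$ at $p$ has mean $1+b_pc_p/p+O(p^{-3/2})$. Independence and $\sum_{p\in\cB_j}1/p\ll1$ give \eqref{eq:block} for $f_j$, and hence for $g_j$. The errors are summable over $j$, which gives the bound for $\E g$. Since $|f_j|^q$ has the same form as $f_j$, we also get $\|f_j\|_q\ll_q1$. The first assertion now follows from H\"older's inequality.
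\end{proof}

\subsection{The twists}
For $a\in\{1,2\}$ let $\cP_{j,a}=\sum_{p\in\cB_j}X(p)p^{-1/2-ih_a}$. Call $j$ \emph{good}, at a given point $X$, if $|\cP_{j,1}|,|\cP_{j,2}|\le j$. Given $J_0\le J\le J_1$, define positive weights and a weighted mean by
\[
W_a=\exp\bigg(\sum_{\substack{J\le j<J_1\\ j\text{ good}}}\Re\cP_{j,a}\bigg),\qquad\mu_J(f)=\av{f\cdot(W_1W_2)^{2\beta}}.
\]
For real $\alpha=(\alpha_1,\alpha_2)$ put
\[
\cN_j(\alpha)=\sum_{m=0}^{j^2}\frac{(\alpha_1\cP_{j,1}+\alpha_2\cP_{j,2})^m}{m!},\qquad
Q_j(\alpha)=|\cN_j(\alpha)|^2+\frac{1+|\cP_{j,1}|^2+|\cP_{j,2}|^2}{j^2}.
\]
Let $\cN(\alpha)$ and $Q(\alpha)$ be their products over $J\le j<J_1$. Then $\cN(\alpha)$ is a polynomial of length
\[
\Lambda_J=\prod_{J\le j<J_1}T_j^{\,j^2}\le\exp(2J^2\ell_J)\le T,
\]
and $Q(\alpha)$ is a sum of squared moduli of polynomials of this length. Note that $\Lambda_{J_1}=1$.

\begin{lemma}\label{lem:weights}
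Let $|\alpha_1|,|\alpha_2|\le\beta+2$. Then $W_1^{2\alpha_1}W_2^{2\alpha_2}\le Q(\alpha)$. Put $\gamma_p=\alpha_1p^{-ih_1}+\alpha_2p^{-ih_2}$ for $T_{J_1}<p\le T_J$, and $\gamma_p=0$ otherwise. Then $\cN(\alpha)$ has type $(\gamma_p,0)$ and $Q(\alpha)$ has type $(\gamma_p,\overline{\gamma_p})$, with constants independent of $J_0$ and $J$.
\end{lemma}

\begin{proof}
With $z=\alpha_1\cP_{j,1}+\alpha_2\cP_{j,2}$, we have
\begin{equation}\label{eq:taylor}
|\cN_j(\alpha)-e^z|\le\sum_{m>j^2}\frac{|z|^m}{m!}\le2^{-j^2}e^{2|z|}.
\end{equation}
If $j$ is good, then $z\ll j$. As $j\ge J_0$ is large, it follows that $|e^z|^2\le|\cN_j(\alpha)|^2+j^{-2}\le Q_j(\alpha)$. If $j$ is not good, then $1\le Q_j(\alpha)$. Multiplying over $j$ proves the inequality.

Next, $e^{q|w|}\le\sum_{\epsilon^4=1}|e^{2q\epsilon w}|$ for complex $w$, so Lemma \ref{lem:type} gives $\E e^{q|\cP_{j,a}|}\ll_q1$. By \eqref{eq:taylor}, both $\|\cN_j(\alpha)-e^z\|_q$ and $\|Q_j(\alpha)-e^{z+\bar z}\|_q$ are therefore $O_q(j^{-2})$.
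\end{proof}

\subsection{The mean value estimate}
We say that a smooth compactly supported function $\psi$ on $\R$ has \emph{level} $J$ if
\[
\int_\R|\psi^{(m)}(x)|\,dx\ll_mJ^3\ell_J^{1-m}\qquad(m\ge0).
\]
For $a\in\{1,2\}$ define
\[
D_a(\psi)=\sum_{n\ge1}\frac{X(n)\psi(\log n)}{n^{1/2+ih_a}},\qquad D_a^*(\psi)=\max_{0\le r\le1}|D_a(\psi(\cdot+r))| .
\]
The maximum will absorb the dependence of the approximate functional equation on $t$.

\begin{prop}\label{prop:key}
Let $J_0\le J\le J_1$. Then $\mu_J(1)\ll V_J^{\beta^2}$.

For $a=1,2$, let $\psi_a$ have level $J$ and vanish on $[x_a,\infty)$, where $0\le x_a\le L$, and put $Y_a=D_a^*(\psi_a)/W_a$. Let $k_1,k_2\in[0,\beta+2]$ be integers with $k=k_1+k_2\ge1$ and
\begin{equation}\label{eq:length}
k_1x_1+k_2x_2+\log\Lambda_J\le L+O(1).
\end{equation}
Then
\[
\mu_J\big(Y_1^{2k_1}Y_2^{2k_2}\big)\ll J^{8k}e^{(k-1)^2J}\,V_J^{\beta^2}.
\]
\end{prop}

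\begin{proof}
By \eqref{eq:MV} and Lemmas \ref{lem:type} and \ref{lem:weights}, we have $\mu_J(1)\ll\E Q(\beta,\beta)\ll V_J^{\beta^2}$.

For the second claim, write $\ell=\ell_J$. We have
\[
D_a^*(\psi_a)\le|D_a(\psi_a)|+\int_0^1|D_a(\psi_a'(\cdot+r))|\,dr,
\]
and $\psi_a'(\cdot+r)$ satisfies the same hypotheses as $\psi_a$ because $\ell\ge1$. By Jensen's inequality, it suffices to prove the bound with $|D_a|$ in place of $D_a^*$. Let $Q=Q(\beta-k_1,\beta-k_2)$. By Lemma \ref{lem:weights}, \eqref{eq:length} and \eqref{eq:MV}, the mean in question is then
\begin{equation}\label{eq:transfer}
\le\av{|D_1(\psi_1)|^{2k_1}|D_2(\psi_2)|^{2k_2}Q}\ll\E\Big[|D_1(\psi_1)|^{2k_1}|D_2(\psi_2)|^{2k_2}Q\Big].
\end{equation}

Write $\psi_a(x)=\int_\R\widetilde\psi_a(u)e^{-iux/\ell}\,du$. Integration by parts gives $\widetilde\psi_a(u)\ll_mJ^3(1+|u|)^{-m}$ for every $m$. Since $x_a\le L$,
\[
D_a(\psi_a)=\int_\R\widetilde\psi_a(u)Z(ih_a+iu/\ell)\,du .
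\]
Let $\eta_1,\dots,\eta_k$ consist of $k_1$ copies of $h_1$ and $k_2$ copies of $h_2$. The right side of \eqref{eq:transfer} becomes an integral over $u,v\in\R^k$ of
\begin{equation}\label{eq:inner}
\E\bigg[Q\prod_{m=1}^kZ(i\eta_m+iu_m/\ell)\,\overline{Z(i\eta_m+iv_m/\ell)}\bigg]
\end{equation}
against $2k$ factors $\widetilde\psi_a$ or their conjugates.

Let $(b_p,c_p)$ be the type of the product in \eqref{eq:inner}, and let $U=2+\sum_m(|u_m|+|v_m|)$. For $T_{J_1}<p\le T_J$, both $b_p$ and $\overline{c_p}$ equal $\beta\lambda_p+O(\min(1,U\ell^{-1}\log p))$. By Mertens,
\[
\sum_{p\le T_J}\frac{\min(1,U\ell^{-1}\log p)}p\ll\log U .
\]
For $p>T_J$, we have $b_p=\sum_mp^{-i\eta_m-iu_m/\ell}$ and $c_p=\sum_np^{i\eta_n+iv_n/\ell}$. There are only $O(1)$ primes $p\le T_{J_1}$. Lemma \ref{lem:type} therefore shows that \eqref{eq:inner} is
\[
\ll U^{O(1)}\,V_J^{\beta^2}\prod_{m,n=1}^kK_J\Big(\eta_m-\eta_n+\frac{u_m-v_n}\ell\Big).
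\]

The factors $\widetilde\psi_a$ together with $U^{O(1)}$ are $\ll J^{6k}\prod_m(1+u_m^2)^{-1}(1+v_m^2)^{-1}$. Of the $k^2$ factors $K_J$, keep the $2k-1$ that join neighbours in the list $u_1,v_1,u_2,v_2,\dots,u_k,v_k$, and bound each of the other $(k-1)^2$ by $O(e^J)$. Now integrate in the order of the list. By \eqref{eq:K}, each integration contributes $O(J)$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

In this section $0\le\beta\le1$, all constants are absolute, and $\zeta_a=\zeta(\frac12+it+ih_a)$. We use two families of smooth cutoffs of width $\ell_j$. The first is centred at $L/2$, and the second stops short of it:
\begin{align*}
\Theta_j(x)&=\Phi\Big(\frac{x-L/2}{\ell_j}\Big)&&(J_0\le j\le J_1),\\
\Psi_j(x)&=\Phi\Big(\frac{x-L/2}{\ell_j}+j^3\Big)&&(J_0\le j<J_1).
\end{align*}
We complete the second family with $\Psi_{J_1}=\Theta_{J_1}$ and with $\Psi_{J_0-1}(x)=\Phi(1+x/L)$, which vanishes for $x\ge0$. For $J_0\le j\le J_1$ put
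\[
A_{j,a}=D_a^*(\Theta_j-\Psi_{j-1}),\qquad B_{j,a}=D_a^*(\Psi_j-\Psi_{j-1}).
\]
Both differences have level $j$, since each is supported in an interval of length $O(j^3\ell_j)$ and has $m$-th derivative $O_m(\ell_j^{-m})$.

\begin{prop}\label{prop:pointwise}
Let $t\in[T,2T]$ and suppose that $|\zeta_1|,|\zeta_2|\ge T^{-1/6}$. Then $|\zeta_1\zeta_2|\le9A_{J_0,1}A_{J_0,2}$. Moreover, for some $J_0\le j\le J_1$,
\[
|\zeta_1\zeta_2|\le6j^2\max(B_{j,1}A_{j,2},\,A_{j,1}B_{j,2}).
\]
\end{prop}

\begin{proof}
The approximate functional equation \cite[Theorem 4.13]{Titchmarsh} states that, for $x,y\ge1$ with $2\pi xy=\tau$,
\[
\zeta(\tfrac12+i\tau)=\sum_{n\le x}n^{-1/2-i\tau}+\chi(\tfrac12+i\tau)\sum_{n\le y}n^{-1/2+i\tau}+O\big((x^{-1/2}+y^{-1/2})\log\tau\big),
\]
where $|\chi(\frac12+i\tau)|=1$. Take $\tau=t+h_a$ and write $\frac12\log(\tau/2\pi)=L/2-r_a$, so that $0\le r_a\le1$. Abbreviate $d_a(\psi)=D_a(\psi(\cdot+r_a))$. Choose
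\[
\log x=L/2-r_a+v\ell_j,\qquad\log y=L/2-r_a-v\ell_j,
\]
and integrate against $\phi(v)\,dv$. Since $\phi$ is even and $x,y\ge T^{0.49}$, we get
\[
\zeta_a=d_a(\Theta_j)+\chi(\tfrac12+i\tau)\overline{d_a(\Theta_j)}+O(T^{-1/5}).
\]
Consequently
\begin{equation}\label{eq:third}
|d_a(\Theta_j)|\ge|\zeta_a|/3\qquad(J_0\le j\le J_1,\ a=1,2).
\end{equation}
As $d_a(\Psi_{J_0-1})=0$, the case $j=J_0$ proves the first claim.

The increments $d_a(\Psi_j-\Psi_{j-1})$, for $J_0\le j\le J_1$, sum to $d_a(\Theta_{J_1})$, and $\sum_{j\ge J_0}j^{-2}<1/6$. By \eqref{eq:third}, there is therefore a least $j$ such that
\[
|d_a(\Psi_j-\Psi_{j-1})|\ge j^{-2}|\zeta_a|
\]
for some $a$, say $a=1$. Then $|\zeta_1|\le j^2B_{j,1}$. The minimality of $j$ gives $|d_2(\Psi_{j-1})|\le|\zeta_2|/6$, so \eqref{eq:third} gives $A_{j,2}\ge|d_2(\Theta_j-\Psi_{j-1})|\ge|\zeta_2|/6$.
\end{proof}

\begin{prop}\label{prop:pieces}
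If $0\le\beta\le\frac12$, then $\av{(A_{J_0,1}A_{J_0,2})^{2\beta}}\ll V^{\beta^2}$. If $\frac12\le\beta\le1$ and $J_0\le j\le J_1$, then
\[
\av{(B_{j,1}A_{j,2})^{2\beta}}+\av{(A_{j,1}B_{j,2})^{2\beta}}\ll j^{16}e^{-j/3}V^{\beta^2}.
\]
\end{prop}

We deduce the upper bounds first and then prove this proposition.

\begin{proof}[Proof of Theorem \ref{thm:main}: upper bound]
If $\min(|\zeta_1|,|\zeta_2|)<T^{-1/6}$, then
\[
|\zeta_1\zeta_2|^{2\beta}\le1+T^{-1/3}(|\zeta_1|^2+|\zeta_2|^2).
\]
By \eqref{eq:second}, such $t$ contribute $O(1)$ to $M_\beta(h_1,h_2)$. To the other $t$ we apply Propositions \ref{prop:pointwise} and \ref{prop:pieces}. Their first parts give $O(V^{\beta^2})$ when $\beta\le\frac12$. When $\beta\ge\frac12$, their second parts give
\[
\ll V^{\beta^2}\sum_{j\ge1}j^{20}e^{-j/3}\ll V^{\beta^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $H=L^\theta$ and $H_0=\min(H,1)$. We may assume that $2/L\le H\le\exp(L^{1/4})$. Then
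\[
\MoM_T(2,\beta)\ll HL^{2\beta^2}\int_0^{2H}|\zeta(1+1/L+ih)|^{2\beta^2}\,dh .
\]
For $0\le h\le2$ we have $|\zeta(1+1/L+ih)|\asymp(h+1/L)^{-1}$. Hence the range $h\le2H_0$ contributes $\ll\int_{1/L}^{H_0}h^{-2\beta^2}dh$ to the integral. This is at most
\[
\frac{H_0^{1-2\beta^2}}{1-2\beta^2},\qquad\log(H_0L),\qquad\frac{L^{2\beta^2-1}}{2\beta^2-1}
\]
in the three respective cases. The range $h>2H_0$ occurs only for $\theta>0$. It contributes $O(H)$, by \eqref{eq:second} and $|\zeta|^{2\beta^2}\le1+|\zeta|^2$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:pieces}}
Let $\beta\ge\frac12$. By symmetry it suffices to treat $B_{j,1}A_{j,2}$. We apply Proposition \ref{prop:key} with $J=j$, $\psi_1=\Psi_j-\Psi_{j-1}$ and $\psi_2=\Theta_j-\Psi_{j-1}$. If $j<J_1$, we may take $x_1=L/2-(j^3-1)\ell_j$ and $x_2=L/2+\ell_j$, and then
\[
x_1+x_2+\log\Lambda_j\le L-(j^3-2-2j^2)\ell_j\le L .
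\]
If $j=J_1$, we may take $x_1=x_2=L/2+O(1)$, and $\Lambda_j=1$. In both cases \eqref{eq:length} holds for $k_1,k_2\le1$. With $Y=Y_1Y_2$, we obtain
\[
\mu_j(Y)\le\mu_j(Y_1^2+Y_2^2)\ll j^8V_j^{\beta^2},\qquad\mu_j(Y^2)\ll j^{16}e^jV_j^{\beta^2}.
\]
H\"older's inequality, \eqref{eq:V} and \eqref{eq:margin} now give
\begin{align*}
\av{(B_{j,1}A_{j,2})^{2\beta}}=\mu_j(Y^{2\beta})&\le\mu_j(Y)^{2-2\beta}\mu_j(Y^2)^{2\beta-1}\\
&\ll j^{16}e^{(2\beta-1)j}V_j^{\beta^2}\ll j^{16}e^{-j/3}V^{\beta^2}.
\end{align*}

For $\beta\le\frac12$, take $J=J_0$ and $\psi_1=\psi_2=\Theta_{J_0}-\Psi_{J_0-1}$. Then \eqref{eq:length} holds for $k=1$, and
\[
\av{(A_{J_0,1}A_{J_0,2})^{2\beta}}=\mu_{J_0}\big((Y_1Y_2)^{2\beta}\big)\le\mu_{J_0}(1+Y_1^2+Y_2^2)\ll V^{\beta^2}.
\]
This proves the proposition. \qed

\section{Lower Bounds}\label{sec:lower}

The case $\beta=0$ is trivial, so we fix $\beta>0$. We first reduce Theorem \ref{thm:lower} to Theorem \ref{thm:main}.

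\begin{proof}[Proof of Theorem \ref{thm:lower}]
With $H=L^\theta$ as before, Theorem \ref{thm:main} gives
\[
\MoM_T(2,\beta)\gg HL^{2\beta^2}\int_0^H|\zeta(1+1/L+ih)|^{2\beta^2}\,dh .
\]
The range $[0,1/L]$ contributes $\gg L^{2\beta^2-1}$ to the integral. If $\theta\le0$, the range $[H/2,H]$ contributes $\gg H^{1-2\beta^2}$, and for $2\beta^2=1$ the range $[1/L,H]$ contributes $\gg(1+\theta)\log L$. If $\theta>0$, termwise integration gives
\[
\int_1^H\log|\zeta(1+1/L+ih)|\,dh\ll\sum_p\frac1{p\log p}\ll1 .
\]
By Jensen's inequality, the range $[1,H]$ then contributes $\gg H$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: lower bound}
Let $\kappa=\lfloor\beta\rfloor+2$ and $\delta=1/(12\kappa)$. Take $J_0$ large enough that $\Lambda_J\le T^\delta$ for all $J\ge J_0$. The cutoff $\Upsilon(x)=\Phi(x/(\delta L)-2)$ equals $1$ for $x\le\delta L$ and vanishes for $x\ge3\delta L$. We compare
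\[
F(s)=\prod_{a=1}^2\zeta(s+ih_a)\qquad\text{with}\qquad S(s)=\prod_{a=1}^2\sum_{n\ge1}\frac{\Upsilon(\log n)}{n^{s+ih_a}}.
\]
Put $\sigma_J=\frac12+1/\ell_J$ and $I=[1.4T,1.6T]$.

\begin{prop}\label{prop:S}
We have $\av{|S(\frac12+it)|^{2\beta}}\ll V^{\beta^2}$. There is a constant $C=C(\beta)$ such that, uniformly for $J_0\le J\le J_1$,
\[
\frac1T\int_I|S(\sigma_J+it)|^{2\beta}\,dt\gg e^{-CJ}V^{\beta^2}.
\]
\end{prop}

Granting this, we follow Heath-Brown \cite{HB}. Gabriel's theorem \cite[Theorem 2]{Gabriel} states the following. If $g$ is holomorphic on the strip $\frac12\le\Re s\le\frac52$ and tends to $0$ uniformly as $|s|\to\infty$ there, then for $q>0$ and $0\le\nu\le1$,
\begin{equation}\label{eq:gabriel}
\int_\R|g(\tfrac12+2\nu+it)|^q\,dt\le\Big(\int_\R|g(\tfrac12+it)|^q\,dt\Big)^{1-\nu}\Big(\int_\R|g(\tfrac52+it)|^q\,dt\Big)^\nu .
\end{equation}
To remove the poles of $F$ and localize to $[T,2T]$, set
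\begin{gather*}
\omega(s)=\frac{(s+ih_1-1)(s+ih_2-1)}{T^2}\int_{1.2T}^{1.8T}e^{(s-i\tau)^2}\,d\tau,\\
\cI(f,\sigma)=\frac1T\int_\R|(f\omega)(\sigma+it)|^{2\beta}\,dt .
\end{gather*}
We have $|e^{(s-i\tau)^2}|=e^{\sigma^2-(t-\tau)^2}$ for $s=\sigma+it$, and $\int_\R e^{(s-i\tau)^2}d\tau=\sqrt\pi$. In the strip, therefore, $|\omega|\asymp1$ for $t\in I$ and $\omega\ll1$ for $t\in[T,2T]$. For all other $t$, the entire functions $F\omega$ and $S\omega$ are $O(e^{-|t|-T})$, since $(s-1)\zeta(s)$ grows at most polynomially.

Write $M=M_\beta(h_1,h_2)$. The Dirichlet coefficients of $F-S$ vanish for $n\le T^\delta$ and are bounded by the divisor function. Hence $F-S\ll T^{-\delta}$ on $\Re s=\frac52$. With the first part of Proposition \ref{prop:S}, this gives
\begin{align*}
\cI(F,\tfrac12)&\ll M+1,&\cI(F,\tfrac52)&\ll1,\\
\cI(F-S,\tfrac12)&\ll M+V^{\beta^2},&\cI(F-S,\tfrac52)&\ll T^{-2\beta\delta}.
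\end{align*}
Apply \eqref{eq:gabriel} to $F\omega$ and $(F-S)\omega$, with $q=2\beta$ and $\nu=1/(2\ell_J)$. The second part of Proposition \ref{prop:S} yields
\[
e^{-CJ}V^{\beta^2}\ll\cI(F,\sigma_J)+\cI(F-S,\sigma_J)\ll M+1+\exp(-\beta\delta e^J)\,V^{\beta^2},
\]
with constants independent of $J$. Fix $J$ so large in terms of $\beta$ that the last term is absorbed by the left side. Since $V\gg L^{3/2}$, the term $1$ is also absorbed for large $T$. Thus $M\gg V^{\beta^2}$. \qed

\subsection{Proof of Proposition \ref{prop:S}}
We use Proposition \ref{prop:key} with $\psi_1=\psi_2=\psi$ and $x_1=x_2=3\delta L$. By the choice of $\delta$, condition \eqref{eq:length} holds whenever $k_1,k_2\le\kappa$.

First take $J=J_0$ and $\psi(x)=\Upsilon(x)-\Phi(1+x/L)$. This has level $J_0$, and $S(\frac12+it)=D_1(\psi)D_2(\psi)$. Hence
\[
\av{|S(\tfrac12+it)|^{2\beta}}\le\mu_{J_0}\big(1+(Y_1Y_2)^{2\kappa}\big)\ll V^{\beta^2}.
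\]

For the second claim, take $\psi(x)=e^{-x/\ell_J}\big(\Upsilon(x)-\Phi(1+x/\ell_J)\big)$. This is supported in $[-2\ell_J,3\delta L]$ and satisfies $\psi^{(m)}(x)\ll_m\ell_J^{-m}e^{-x/\ell_J}$, so it has level $J$. Also $S(\sigma_J+it)=D_1(\psi)D_2(\psi)$. With $Y=\mathbf 1_I(t)|S(\sigma_J+it)|/(W_1W_2)$, Proposition \ref{prop:key} gives
\[
\mu_J(1)\ll V_J^{\beta^2},\qquad\mu_J(Y^4)\ll e^{10J}V_J^{\beta^2}.
\]
It suffices to prove that
\begin{equation}\label{eq:goal}
\mu_J(Y^2)\gg V_J^{\beta^2}.
\end{equation}
Indeed, H\"older's inequality interpolates the exponent $2$ between $0$ and $2\beta$ if $\beta\ge1$, and between $2\beta$ and $4$ if $\beta<1$. In either case \eqref{eq:goal} gives $\mu_J(Y^{2\beta})\gg e^{-O(J)}V_J^{\beta^2}$, which is the claim by \eqref{eq:V}.

To prove \eqref{eq:goal} we compute a twisted first moment, as in \cite{HS}. The polynomials
\[
G_1=D_1(\psi)D_2(\psi)\,\cN(\beta-1,\beta-1),\qquad G_2=\cN(\beta,\beta)
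\]
have length at most $T^{7\delta}\le T^{1/3}$. Trivially $D_1(\psi)D_2(\psi)\ll T^{3\delta}\le T^{1/8}$, so Lemmas \ref{lem:type} and \ref{lem:weights} give $\|G_1\|_2\|G_2\|_2\ll T^{1/8}L^{O(1)}$. Polarizing \eqref{eq:MV}, we obtain
\[
\frac1{|I|}\int_IG_1\overline{G_2}\,dt=\E\big[G_1\overline{G_2}\big]+O(T^{-1/2}).
\]

Since $G_2$ has length at most $T^\delta$, the expectation involves only the coefficients of $G_1$ with $n\le T^\delta$. We may therefore replace each $D_a(\psi)$ in it by $Z(1/\ell_J+ih_a)$. The expectation then factors over the blocks $\cB_j$. A block with $j\notin[J,J_1)$ contributes exactly $1$, because its factor is a power series in the $X(p)$ with constant term $1$. On the other blocks the type is
\[
b_p=(p^{-1/\ell_J}+\beta-1)\lambda_p,\qquad c_p=\beta\overline{\lambda_p},
\]
so that $b_pc_p=\beta^2|\lambda_p|^2+O(\ell_J^{-1}\log p)$. These blocks have $j\ge J_0$ and contain only primes exceeding $\exp(e^{J_0})$. Their relative errors in \eqref{eq:block} thus sum to $O(1/J_0)$ in absolute value, with a constant independent of $J_0$. For large $J_0$ it follows that $|\E[G_1\overline{G_2}]|\gg V_J^{\beta^2}$.

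Finally, the Cauchy--Schwarz inequality and Lemma \ref{lem:weights} give
\begin{align*}
V_J^{2\beta^2}\ll\Big|\frac1T\int_IG_1\overline{G_2}\,dt\Big|^2
&\le\mu_J(Y^2)\av{|\cN(\beta-1,\beta-1)\cN(\beta,\beta)|^2(W_1W_2)^{2-2\beta}}\\
&\le\mu_J(Y^2)\av{Q(\beta-1,\beta-1)\,Q(\beta,\beta)\,Q(1-\beta,1-\beta)}.
\end{align*}
The last product is a sum of squared moduli of polynomials of length at most $T^{3\delta}$, and it has the same type as $Q(\beta,\beta)$. By \eqref{eq:MV} and Lemma \ref{lem:type}, its mean is $O(V_J^{\beta^2})$. This proves \eqref{eq:goal}, and completes the proofs of Theorems \ref{thm:lower} and \ref{thm:main}. \qed

\end{document}
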